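\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dd}{^{**}}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\NN}{\mathbb N}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Mat}{\mathbf M}
\newcommand{\Mloc}{M_{\mathrm{loc}}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\rank}{\operatorname{rank}}

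\title{Generic open projections and the failure of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akemann and Eilers found dense open projections that are not regular for
$C([0,1],\KK)$ and for the stabilized $2^\infty$ UHF algebra. We determine all
separable $C^*$-algebras with such projections. They exist unless the algebra
has an essential ideal which is a direct sum of elementary algebras and
algebras $C_0(\Omega,\Mat_n)$. In particular they exist for every separable
simple $C^*$-algebra that is not elementary. The result is deduced from a
formula for the closure of an open projection that is generic in the norm
topology.

We also determine the separable algebras for which all open projections are
regular, and those whose local multiplier algebra is injective. Separability
matters: for the Calkin algebra, every dense open projection is regular.
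\end{abstract}

\section{Introduction}

Let $b$ be a positive element of norm one in a $C^*$-algebra $A$, with range
projection $[b]\in A\dd$. The part of an element $x\in A$ that is visible from
$b$ is measured by
\[
\norm{x}_b=\lim_{n\to\infty}\norm{xb^{1/n}}=\norm{x[b]}.
\]
This is a norm exactly when $b$ is not a zero divisor, and one may ask whether
it must then be the given norm of $A$.

The question belongs to noncommutative topology. Following Tomita
\cite{Tomita}, a projection $p\in A\dd$ with closure $\ol p$ is called
\emph{regular} if $\norm{ap}=\norm{a\ol p}$ for all $a\in A$. It is
\emph{dense} if $\ol p=1$. So we are asking, as Peligrad and Zsid\'o did in
their work on comparison of open projections \cite{PZ}, whether a dense open
projection must be regular.

Akemann showed that open projections need not be regular \cite{Ak70}, although
they are when $A$ is a von Neumann algebra \cite{Ak69}. Dense open nonregular
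projections were constructed by Akemann and Eilers \cite{AE}, first for
$C(\Omega,\KK)$ with $\Omega$ a perfect compact metric space, and then for
$\MM\otimes\KK$, where $\MM$ is the $2^\infty$ UHF algebra. They left open the
case of $\MM$ itself, and noted that they had no direct description of an
element $b$ as above. Later it was shown that
$\inf_{\norm a=1}\norm{ap}$ is $0$ or $1$ for every dense open $p$
\cite{Bice,AB}. Further related examples in $C([0,1],\KK)$ appear in
\cite{AB,Man}, and Brown \cite{BrNRC} studied many variants of regularity. As
far as we know, this work leaves the following questions unanswered.
\begin{itemize}
\item[(I)] For which $A$ is every dense open projection regular?
\item[(II)] For which $A$ is every open projection regular?
\item[(III)] Which open projections are norm limits of dense open projections?
\end{itemize}

We answer all three for separable $A$. The answer to (I) is that $A$ must have
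an essential ideal which is a direct sum of elementary algebras and algebras
$C_0(\Omega,\Mat_n)$ (Theorem \ref{main}). The answer to (II) is that $A$ must
be the closed span of its centre and its elementary ideals (Theorem
\ref{allopen}).

Question (III) is the key to (I). To each open projection $p$ we attach a
central open projection $\rho(p)$, and we prove that
\[
\ol p=p\rho(p)+(1-\rho(p))
\]
for a generic $p$, in the sense of Baire category for the norm metric (Theorem
\ref{generic}). It follows that the distance from $p$ to the dense open
projections is $0$ if $\rho(p)\le p$, and $1$ otherwise. When $A$ is simple and
not elementary, this says that \emph{every open projection that does not lie in
$A$ is a norm limit of dense open projections}. A dense projection close to a
nondense one cannot be regular, so nonregularity is abundant. For $\MM$ we also
write down an example as an explicit series.

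The last section concerns positive results. Besides settling (II), we show
there that dense open projections are regular for all coronas of
$\sigma$-unital algebras, so that our answer to (I) does need separability. We
also show that this answer describes the separable algebras whose local
multiplier algebra equals the injective envelope. This is the separable case of
a question of Frank \cite[Problem 8]{Frank}.

Several ingredients have antecedents. Enlarging a closure by alternating between
two directions is the device behind the familiar examples built from sequences
of matrices; see \cite{AE} and \cite[\S4]{BrNRC}. Superposing countably many
small discontinuities is the idea of the construction in \cite{AE}. Our
perturbations are essentially graphs of nonadjointable module maps, which is in
the spirit of Kaad and Skeide \cite{KS}, and spectral cut-downs like ours occur
in Brown's work on quasi-multipliers \cite{BrQM}.

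\section{Preliminaries}

\subsection{Notation}\label{notation}

We let $A\subseteq A\dd$ act on the Hilbert space $H$ of the universal
representation. Functionals on $A$ are extended normally to $A\dd$, and $Q(A)$
is the quasi-state space. The range projection of $x\in A\dd$ is $[x]$, the
centre of $A$ is $Z(A)$, and $\her(c)=\ol{cAc}$ for $c\in A_+$.

A projection $p\in A\dd$ is \emph{open} if it is the limit of an approximate
unit of the hereditary subalgebra $A_p=A\cap pA\dd p$. Equivalently,
$\{\phi\in Q(A)\mid\phi(p)=0\}$ is weak$^*$ closed \cite[3.11.9]{Ped}. We write
$\OO(A)$ for the set of open projections with the norm metric. It contains
$[x]$ for all $x\in A$ and is closed under suprema. If $A$ is separable, each
open projection is $[b]$ for some $b\in A_+$. Complements of open projections
are \emph{closed}, and $\ol p$ is the least closed projection above $p$.

Ideals are closed and two-sided, and $z_I$ is the central open projection of
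the ideal $I$. An algebra is \emph{elementary} if it is isomorphic to the
compact operators on a nonzero Hilbert space, possibly of finite dimension. It
is \emph{subhomogeneous} if the dimensions of its irreducible representations
have a finite bound. We use the following standard facts \cite{Dix,Ped}; the
last one also uses the local triviality of homogeneous algebras \cite{Fell}.
\begin{itemize}
\item[(a)] A nonzero projection $e\in A$ with $eAe=\mathbb Ce$ generates an
elementary ideal. So a finite-dimensional hereditary subalgebra lies in a sum
of elementary ideals.
\item[(b)] An infinite-dimensional $C^*$-algebra contains an infinite sequence
of mutually orthogonal positive elements of norm one.
\item[(c)] A noncommutative $C^*$-algebra contains an $x\ne0$ with $x^2=0$.
\item[(d)] A nonzero subhomogeneous algebra has a nonzero ideal of the form
$C_0(\Omega,\Mat_n)$.
\end{itemize}

\subsection{Closures and perturbations}

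Let $p\in A\dd$ be any projection. The kernel projection of $a\in A$ is closed,
so $ap=0$ implies $a\ol p=0$. Using an approximate unit of $A_{1-\ol p}$ we get,
for every state $\phi$,
\begin{equation}\label{closure}
\phi(1-\ol p)=\sup\{\phi(a^*a)\mid a\in A,\ \norm a\le1,\ ap=0\}.
\end{equation}
Thus $p$ is dense exactly when $ap\neq0$ for all nonzero $a\in A$. A dense $p$
is regular exactly when $\norm{ap}=\norm a$ for all $a\in A$.

\begin{lemma}\label{mult}
If $p\in A\dd$ is a projection, $y\in A$ and $py\in A$, then $\ol py=py$.
\end{lemma}
\begin{proof}
The element $a=(y-py)^*$ lies in $A$ and $ap=0$. Hence $\ol p(y-py)=0$.
\end{proof}

\begin{lemma}\label{complete}
The metric space $\OO(A)$ is complete.
\end{lemma}
\begin{proof}
Open projections are lower semicontinuous functions on $Q(A)$. A norm limit of
open projections is therefore a lower semicontinuous projection, and its zero
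set in $Q(A)$ is closed.
\end{proof}

\begin{lemma}\label{graph}
Let $p=[b]$ with $b\in A_+$. Suppose that $t\in A\dd$ satisfies $t=tp$,
$tb\in A$ and $\norm t\le\epsilon\le1/2$. Then $q=[b+tb]$ is open,
$qH=(p+t)H$, and $\norm{p-q}\le2\epsilon$.
\end{lemma}
\begin{proof}
Since $b+tb\in A$, the projection $q$ is open. The operator $p+t$ is bounded
below by $1/2$ on $pH$, and $bH$ is dense in $pH$, so $qH=(p+t)H$. For
$\eta\in pH$ and $\zeta=\eta+t\eta$ we have
$\norm{\zeta-\eta}\le\epsilon\norm\eta\le2\epsilon\norm\zeta$. Therefore
\[
\norm{p-q}=\max\{\norm{(1-q)p},\norm{(1-p)q}\}\le2\epsilon.\qedhere
\]
\end{proof}

\subsection{Rigid ideals}

We now isolate the part of $A$ on which small perturbations of $p$ cannot
create any extra closure.

\begin{definition}
Let $p$ be open. An ideal $I$ is \emph{rigid for $p$} if $I$ is elementary, or
if $pz_I=cz_I$ for some $c\in A_p$. We put
\[
\rho(p)=\bigvee\{z_I\mid I\text{ is rigid for }p\}.
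\]
\end{definition}

This is a central open projection. If $A$ is commutative and $p$ is given by an
open set, then $1-\rho(p)$ is given by the boundary of that set.

\begin{lemma}\label{gap}
Let $p=[b]$ with $b\in A_+$. Then $pz_I\in A_pz_I$ if and only if
$\spec(bz_I)\cap(0,\delta)=\emptyset$ for some $\delta>0$.
\end{lemma}
\begin{proof}
If there is such a gap, then $pz_I=\min(b/\delta,1)z_I$. Conversely, let
$pz_I=cz_I$ with $c\in A_p$. Since $b^{1/n}c\to c$ in norm, we get
$(bz_I)^{1/n}\to pz_I=[bz_I]$ in norm, which forces a gap.
\end{proof}

\begin{proposition}\label{rho}
Let $p$ and $q$ be open projections.
\begin{enumerate}
\item $\ol p\rho(p)=p\rho(p)$. In particular $\rho(p)\le p$ if $p$ is dense.
\item If $\norm{p-q}<1$, then $\rho(p)=\rho(q)$, and this projection lies under
$p$ if and only if it lies under $q$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $I$ is rigid for $p$, then $pI\subseteq I$. Indeed, an elementary $I$ is
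an ideal in $I\dd=A\dd z_I$, and in the other case $py=cy$ for $y\in I$. By
Lemma \ref{mult}, $(\ol p-p)z_I=0$.

(ii) Let $z=z_I$ and suppose $pz=cz$ with $c\in A_p$. We show that
$qz\in A_qz$; by symmetry this gives $\rho(p)=\rho(q)$. Replacing $c$ by
$\min(c^*c,1)$, we may assume $0\le c\le1$. Then
$\norm{c(1-q)c}\le\norm{p(1-q)p}<1$. As $u$ runs through an increasing
approximate unit of $A_q$, the continuous functions $c(1-u)c$ on the compact
space $Q(A)$ decrease to $c(1-q)c$. So $\norm{c(1-u)c}<1$ for some such $u$.
Multiplying by $z$ gives $\norm{pz-pupz}<1$, so $pu$ maps $pzH$ onto itself.

Given $\zeta\in qzH$, choose $\eta\in pzH$ with $pu\eta=p\zeta$. Then
$\zeta-u\eta$ lies in $qH\cap\ker p$, which is zero as $\norm{p-q}<1$. Thus
$ucz=upz$ has range exactly $qzH$. With $d=uc^2u\in A_q$, the positive operator
$dz$ therefore has closed range $qzH$. Hence $qz=f(d)z$ for a continuous $f$
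with $f(0)=0$, as required.

Finally, if $w$ is a central projection under $q$, then $(1-p)w=(q-p)w$ is a
projection of norm less than one. So $w\le p$, and symmetry finishes the proof.
\end{proof}

\section{Dense and nonregular projections}

In this section $A$ is separable. Section \ref{alt} contains the basic
construction, and Section \ref{gen} turns it into a category theorem. The
answer to (I) follows in Section \ref{densenon}, and sharper statements for
simple algebras in Section \ref{simple}. The example in Section \ref{car} uses
only Lemma \ref{graph}.

\subsection{An alternating perturbation}\label{alt}

Call an infinite sequence $(x_k)$ in $A$ \emph{orthonormal} if $\norm{x_k}=1$
for all $k$ and $x_j^*x_k=x_jx_k^*=0$ for $j\ne k$. Every subseries of
$\sum x_k$ then converges strongly to a contraction in $A\dd$.

\begin{lemma}\label{alternate}
Let $b,h\in A_+$ with $\norm h\le1$, and put $p=[b]$. Suppose that $(x_k)$ is
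orthonormal and
\[
x_k=x_kp,\qquad \norm{x_kb}\to0,\qquad\norm{(1-h)x_k}\to0 .
\]
Then there is a state $\phi$ with $\phi(h)=1$ such that for each
$\epsilon\in(0,1/2)$ some open projection $q$ satisfies
\begin{equation}\label{key}
\norm{p-q}\le2\epsilon\qquad\text{and}\qquad
\epsilon\,\phi(a^*a)^{1/2}\le3\norm{aq}\quad\text{for all }a\in A.
\end{equation}
\end{lemma}
\begin{proof}
Every state is a vector state on $H$, so there are unit vectors $\eta_k$ with
$x_k^*x_k\eta_k=\eta_k$. Then $\eta_k\in pH$, the vector $\xi_k=x_k\eta_k$ has
norm one, and $x_j\eta_k=0$ for $j\ne k$. Since $Q(A)$ is compact and
metrizable, we may pass to a subsequence so that $\sum\norm{x_kb}<\infty$ and
so that the vector states of the $\eta_k$, and those of the $\xi_k$, converge in
$Q(A)$. Let $\phi$ be the limit of the latter. Then $\phi(h)=1$, so $\phi$ is a
state.

Put $t=\epsilon\sum_{k\text{ odd}}x_k$. Then $t=tp$, $tb\in A$ and
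$\norm t\le\epsilon$. Let $q$ be given by Lemma \ref{graph}. The space $qH$
contains $\eta_k$ for even $k$, and $\eta_k+\epsilon\xi_k$ for odd $k$.

Fix $a\in A$. The sequence $\norm{a\eta_k}$ converges, and its even terms show
that the limit is at most $\norm{aq}$. For odd $k$,
\[
\epsilon\norm{a\xi_k}\le\norm{a(\eta_k+\epsilon\xi_k)}+\norm{a\eta_k}
\le2\norm{aq}+\norm{a\eta_k}.
\]
Letting $k\to\infty$ gives \eqref{key}.
\end{proof}

\begin{lemma}\label{reach}
Let $p$ be open and let $\phi$ be a pure state with $\phi(\rho(p))=0$. Then for
each $\epsilon\in(0,1/2)$ there is an open projection $q$ satisfying
\eqref{key}.
\end{lemma}
\begin{proof}
Write $p=[b]$ with $b\in A_+$. Let $s$ be the support of $\phi$, a minimal and
hence closed projection in $A\dd$. We first choose an element peaking at $s$, as
in the theory of excision \cite{AAP}. Take positive contractions $e,d\in A$ with
$\phi(e)=1$, by Kadison's transitivity theorem, and $[d]=1-s$. Put
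$h=e^{1/2}(1-d)e^{1/2}\in A$. A vector is fixed by $h$ exactly when it is fixed
by $e$ and killed by $d$. Since $es=s$, this gives $\ker(1-h)=sH$. So $\phi$ is
the only state with value $1$ at $h$, and it suffices to find a sequence as in
Lemma \ref{alternate}.

We claim that
\begin{equation}\label{link}
\chi_{(1-\delta,1)}(h)\,A\,\chi_{(0,\delta)}(b)\ne0\qquad(0<\delta<1).
\end{equation}
Consider the elements $f=(h-1+\delta)_+$ and $g=b(\delta-b)_+$ of $A$. If
$fAg=0$, then $gz_I=0$ for the ideal $I$ generated by $f$, so $I$ is rigid for
$p$ by Lemma \ref{gap}. This is impossible, since $\phi(f)=\delta$ and
$\phi(\rho(p))=0$. So there is a nonzero $y\in fAg$. If \eqref{link} failed, we
would have $(1-h)y=0$, that is, $y=sy$. Then $yy^*$ would be a nonzero multiple
of $s$, so $s$ would lie in $A$ and generate an elementary ideal. This again
contradicts $\phi(\rho(p))=0$, and \eqref{link} is proved.

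By \eqref{link}, for any $\delta_k\in(0,1)$ there are nonnegative continuous
functions $F_k$ and $G_k$, with compact supports in $(1-\delta_k,1)$ and
$(0,\delta_k)$ respectively, and a norm one element
\[
x_k\in F_k(h)\,A\,G_k(b).
\]
Choose these recursively, taking $\delta_{k+1}<\delta_k/2$ so small that
$(1-\delta_{k+1},1)$ misses the support of $F_k$ and $(0,\delta_{k+1})$ misses
the support of $G_k$. Then $(x_k)$ is orthonormal, $x_k=x_kp$, and both
$\norm{x_kb}$ and $\norm{(1-h)x_k}$ are at most $\delta_k$.
\end{proof}

\subsection{The closure of a generic open projection}\label{gen}

By Proposition \ref{rho}(i), the closure of $p$ is at most
$p\rho(p)+(1-\rho(p))$. Generically it is this large.

\begin{theorem}\label{generic}
Let $A$ be a separable $C^*$-algebra. The equality
\[
\ol p=p\rho(p)+(1-\rho(p))
\]
holds for all $p$ in a dense $G_\delta$ subset of $\OO(A)$.
\end{theorem}
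\begin{proof}
By Proposition \ref{rho}(ii), the sets $\OO_w=\{p\mid\rho(p)=w\}$, for $w$
central and open, partition $\OO(A)$ into open sets. Fix $w=z_J\ne1$. The pure
states with $\phi(w)=0$ are the pure states of $A/J$. Choose a weak$^*$ dense
sequence $(\phi_n)$ among them, and let $G^w_{n,m}$ be the interior of
\[
\{p\in\OO_w\mid\phi_n(1-\ol p)\le1/m\}.
\]

This interior is dense in $\OO_w$. Indeed, given $p\in\OO_w$ and
$\epsilon\in(0,1/2)$, apply Lemma \ref{reach} to $\phi_n$ to obtain
$q\in\OO_w$. If $r\in\OO_w$ and $a\in A$ is a contraction with $ar=0$, then
$\norm{aq}\le\norm{q-r}$. So \eqref{closure} and \eqref{key} give
\[
\phi_n(1-\ol r)\le9\epsilon^{-2}\norm{q-r}^2 .
\]
Hence $q\in G^w_{n,m}$, while $\norm{p-q}\le2\epsilon$.

Suppose $p\in G^w_{n,m}$ for all $n$ and $m$. If $a\in A$ and $ap=0$, then
$\phi_n(a^*a)=0$ for all $n$, so $a\in J$. Thus $1-\ol p\le w$, and Proposition
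\ref{rho}(i) gives the asserted equality. For $w=1$ the equality holds on all of
$\OO_w$, and we put $G^w_{n,m}=\OO_w$.

The sets $\bigcup_wG^w_{n,m}$ are open and dense in $\OO(A)$, and the equality
holds on their intersection. Lemma \ref{complete} and Baire's theorem complete
the proof.
\end{proof}

\begin{theorem}\label{zeroone}
Let $A$ be separable and let $p$ be open. The following are equivalent.
\begin{enumerate}
\item $p$ is a norm limit of dense open projections.
\item $\norm{p-q}<1$ for some dense open projection $q$.
\item $\rho(p)\le p$.
\end{enumerate}
If $p$ is not dense, then no projection $q$ as in \textup{(ii)} is regular.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{rho}.
Assume (iii). Every open $q$ with $\norm{p-q}<1$ has $\rho(q)\le q$, so it is
dense as soon as it satisfies the equality in Theorem \ref{generic}. This gives
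(i). For the last claim, take $a\in A$ with $\norm a=1$ and $ap=0$. Then
$\norm{aq}\le\norm{p-q}<1$.
\end{proof}

\subsection{The algebras with dense nonregular projections}\label{densenon}

\begin{definition}
We say that $A$ has \emph{property} (E) if each nonzero ideal of $A$ contains a
nonzero ideal which is elementary or subhomogeneous.
\end{definition}

By fact (d) and Zorn's lemma, (E) holds exactly when $A$ has an essential ideal
which is a $c_0$-direct sum of elementary algebras and algebras of the form
$C_0(\Omega,\Mat_n)$, with $n$ allowed to vary.

\begin{lemma}\label{spread}
Let $J\ne0$ be a separable $C^*$-algebra with no nonzero subhomogeneous ideal.
There are mutually orthogonal positive norm one elements $c_0,c_1,\dots$ in $J$
such that each nonzero ideal of $J$ contains infinitely many of them.
\end{lemma}
\begin{proof}
Call a hereditary subalgebra $D\subseteq J$ \emph{ample} if, for every nonzero
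ideal $I$ of $J$ and every $N$, the algebra $D\cap I$ has an irreducible
representation of dimension at least $N$. By hypothesis $J$ is ample. We claim
that if $D$ is ample and $I\ne0$, there is a positive norm one $c\in D\cap I$
such that
\[
D'=\{d\in D\mid cd=dc=0\}
\]
is ample.

By fact (c), choose $x\in D\cap I$ with $\norm x=1$ and $x^2=0$. Put
$c=(2x^*x-1)_+$ and $e=\min(2x^*x,1)$, so that $ec=c$. Let $I'$ be a nonzero
ideal. Take an irreducible representation $\pi$ of $D\cap I'$ of dimension at
least $2N$, and extend it to $D$. As $\pi(x)^2=0$, the kernel of $\pi(x)$ has
dimension at least $N$, and $\pi(e)$ vanishes on it. Now $D'\cap I'$ is
hereditary in $D\cap I'$, so $\pi(D'\cap I')$ acts irreducibly on its essential
subspace. That subspace contains $\ker\pi(x)$, because
$(1-e)(D\cap I')(1-e)\subseteq D'\cap I'$. This proves the claim.

The primitive spectrum of $J$ is second countable. So there are nonzero ideals
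$I_0,I_1,\dots$ such that each nonzero ideal contains $I_n$ for infinitely many
$n$. Starting from $D=J$, apply the claim to $I_0,I_1,\dots$ in turn, replacing
$D$ by $D'$ at each step.
\end{proof}

\begin{theorem}\label{main}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item Every dense open projection is regular.
\item Every dense open projection dominates $z_I$ for some essential ideal $I$.
\item $A$ has property \textup{(E)}.
\end{enumerate}
If they fail, there is $c\in A_+$ of norm one such that
$\inf\{\norm{cq}\mid q\text{ dense and open}\}=0$.
\end{theorem}
\begin{proof}
(iii)$\Rightarrow$(ii). Let $p=[b]$ be dense, with $b\in A_+$. Since
$\rho(p)\le p$, it suffices to show that each nonzero ideal contains a nonzero
ideal that is rigid for $p$. Elementary ideals are rigid, so by (E) and fact (d)
we need only treat a nonzero ideal $I=C_0(\Omega,\Mat_n)$. Here we follow the
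argument given for such algebras in \cite{AE}. With $k$ strictly positive in
$I$, the element $d=bkb\in A_p\cap I$ has $[d]=pz_I$. Choose a point where the
rank of $d(\omega)$ is maximal. By continuity of the eigenvalues, it has an open
neighbourhood $V$ on which $\spec(d(\omega))$ misses a fixed interval
$(0,\delta)$. Then $d(\delta-d)_+$ annihilates $I'=C_0(V,\Mat_n)$. Hence
$pz_{I'}=\min(d/\delta,1)z_{I'}$, and $I'$ is rigid.

(ii)$\Rightarrow$(i). For an essential ideal $I$, the homomorphism
$a\mapsto az_I$ is injective and therefore isometric.

Now suppose that (iii) fails. Then some ideal $J\ne0$ contains no nonzero
elementary or subhomogeneous ideal. Take $c_0,c_1,\dots$ from Lemma
\ref{spread}, let $d$ be strictly positive in the annihilator $J^\perp$ of $J$
(with $d=0$ if $J^\perp=0$), and put
\[
b=d+\sum_{n\ge1}2^{-n}c_n,\qquad p=[b].
\]
Let $I$ be an ideal with $I\cap J\ne0$. It is not elementary, for then it would
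be simple and so contained in $J$. It contains $c_n$ for infinitely many
$n\ge1$. For such $n$, a unit vector fixed by $c_n$ is an eigenvector of $bz_I$
with eigenvalue $2^{-n}$. By Lemma \ref{gap}, $I$ is not rigid for $p$.

So all rigid ideals lie in $J^\perp$, and $\rho(p)\le[d]\le p$. By Theorem
\ref{zeroone} there are dense open projections $q_k\to p$. Since $c_0p=0$, we
get $\norm{c_0q_k}\to0$. This proves the last claim and shows that (i) fails.
\end{proof}

\begin{remark}
Every nonzero separable antiliminary algebra thus has a dense open nonregular
projection. A separable prime algebra $A\neq0$ has one exactly when it has no
elementary ideal. For $\Omega$ second countable and locally compact Hausdorff,
and $\KK$ the compact operators on $\ell^2$, the algebra $C_0(\Omega,\KK)$ has
one exactly when the isolated points are not dense in $\Omega$. These
statements include the existence theorems for dense nonregular projections in
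\cite{AE}.
\end{remark}

\subsection{The simple case}\label{simple}

Open projections $p$ and $q$ are equivalent in the sense of Peligrad and Zsid\'o
\cite{PZ} if there is $v\in A\dd$ with $v^*v=p$, $vv^*=q$, $vA_p\subseteq A$ and
$v^*A_q\subseteq A$.

\begin{theorem}\label{simplethm}
Let $A\neq0$ be separable, simple and not elementary.
\begin{enumerate}
\item The dense open projections contain a dense $G_\delta$ subset of
$\OO(A)\setminus A$.
\item Every open projection not in $A$ is Peligrad--Zsid\'o equivalent to a
dense one.
\item For each open $r\ne0$ and each $\epsilon>0$ there is a dense open
nonregular projection $q$ with $\norm{(1-r)q}<\epsilon$.
\item For each $x\in A$, the infimum of $\norm x_b$ over all positive norm one
$b\in A$ that are not zero divisors is $\min\spec|x|$, the spectrum being taken
in $A\dd$.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $\rho(p)=1$ for $p\in A$ and $\rho(p)=0$ for all other open $p$. So
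$\OO(A)\setminus A$ is open in $\OO(A)$, and (i) follows from Theorem
\ref{generic}.

For (ii) we use an argument of Brown \cite[Theorem 3.1]{BrClose}. Given
$p=[b]\notin A$, choose a dense $q=[c]$ with $\norm{p-q}<1$, where $b,c\in A_+$.
Since $q$ maps $pH$ bijectively onto $qH$, and vice versa, we have $[cb]=q$ and
$[bc]=p$. The partial isometry in the polar decomposition of $cb\in A$ gives the
equivalence.

For (iii), facts (a) and (b) provide orthogonal positive norm one elements
$c_0,c_1,\dots$ in $A_r$. The projection $p=[\sum_{n\ge1}2^{-n}c_n]\le r$ is not
dense, and $\rho(p)=0$ by Lemma \ref{gap}. Apply Theorem \ref{zeroone}.

For (iv), put $m=\min\spec|x|$. Clearly $\norm{xq}\ge m$ for every projection
$q\ne0$. The projection $r=\chi_{[0,m+\epsilon)}(|x|)$ is nonzero, and it is open
as the supremum of the projections $[(m+\epsilon-|x|)_+a]$, $a\in A$. With $q$
as in (iii), $\norm{xq}\le m+\epsilon+\epsilon\norm x$.
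\end{proof}

\subsection{An explicit element of $\MM$}\label{car}

Write $\MM=\bigotimes_{1}^\infty\Mat_2$. For words $\mu,\nu$ of the same length
$n$ in the letters $0$ and $1$, let $e_{\mu,\nu}$ be the corresponding matrix
unit in the first $n$ factors. List all finite words as $w_0,w_1,\dots$ in order
of increasing length, starting with the empty word, so that $|w_j|\le j$. For
$n\ge1$ let $2^{j(n)}$ be the largest power of $2$ dividing $n$. Define two
words of length $n+1$ by
\[
\mu_n=0^n1,\qquad\nu_n=w_{j(n)}1^{\,n-|w_{j(n)}|}0 .
\]

\begin{proposition}
Let $0<\epsilon<1/2$, and put
\[
y_n=e_{\mu_n,\mu_n}+\epsilon2^{-j(n)-1}e_{\nu_n,\mu_n},\qquad
y=\sum_{n\ge1}2^{-n}y_n,\qquad b=\frac{yy^*}{\norm y^2}.
\]
Then $b$ is not a zero divisor in $\MM$, but the projection $e_{1,1}$ has
$\norm{e_{1,1}}_b\le2\epsilon$.
\end{proposition}
\begin{proof}
The projections $e_{\mu_n,\mu_n}$ are orthogonal to each other and to $e_{1,1}$.
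For fixed $j$, the projections $e_{\nu_n,\nu_n}$ with $j(n)=j$ are also mutually
orthogonal. So $v_j=\sum_{j(n)=j}e_{\nu_n,\mu_n}$ is a partial isometry in
$\MM\dd$. Put
\[
b_0=\sum_{n\ge1}2^{-n}e_{\mu_n,\mu_n},\qquad
t=\epsilon\sum_{j\ge0}2^{-j-1}v_j .
\]
Then $y=b_0+tb_0$, and Lemma \ref{graph} gives $\norm{[b]-[b_0]}\le2\epsilon$.
As $e_{1,1}b_0=0$, the estimate follows.

Let $\phi_j$ be the pure product state given by the infinite word
$w_j111\cdots$. Suppose that $j(n)=j$ and that $a$ lies in the first $n$
factors. The words $\mu_n$ and $\nu_n$ differ in position $n+1$, so
\[
e_{\mu_n,\nu_n}\,a\,y_n=\epsilon2^{-j-1}\phi_j(a)\,e_{\mu_n,\mu_n}.
\]
By density, for every $a\in\MM$ the norm of the left side tends to
$\epsilon2^{-j-1}|\phi_j(a)|$ as $n\to\infty$ with $j(n)=j$.

If $xb=0$, then $xy=0$, and so $xy_n=2^nxye_{\mu_n,\mu_n}=0$ for all $n$. Hence
$\phi_j(x^*x)=0$ for all $j$. The average of the $\phi_j$ over the words of
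length $N$ agrees with the trace on the first $N$ factors, so these averages
converge weak$^*$ to the trace. The trace is faithful, and therefore $x=0$.
\end{proof}

\section{Automatic regularity}

\subsection{Regularity of all open projections}

Let $S$ be the closed span of the elementary ideals of $A$. Then
$S=\bigoplus_i\KK(H_i)$ and $A\dd z_S=\prod_i\BB(H_i)$. In particular $S$ is a
norm closed ideal of $A\dd$.

\begin{theorem}\label{allopen}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item Every open projection is regular.
\item Every projection in $A\dd$ is regular.
\item $A=Z(A)+S$.
\end{enumerate}
\end{theorem}
\begin{proof}
(iii)$\Rightarrow$(ii). Let $p$ be a projection, let $a=c+s$ with $c\in Z(A)$
and $s\in S$, and let $r>\norm{ap}$. Put $g=(|c|-r)_+$ and $w=[g]$, a central
projection. For $\eta\in pwH$,
\[
\norm{s\eta}\ge\norm{c\eta}-\norm{a\eta}\ge(r-\norm{ap})\norm\eta .
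\]
So $pw$ is dominated by a multiple of $pws^*spw\in S$, and hence $pw\in S$. Thus
$pg=pwg\in A$. Also $pS\subseteq A$. By Lemma \ref{mult}, $\ol pv=pv$ for the
central projection $v=w\vee z_S$. Since $\norm{a(1-v)}=\norm{c(1-v)}\le r$, we
obtain $\norm{a\ol p}\le r$. So $p$ is regular.

Clearly (ii) implies (i). Assume (i), and fix a self-adjoint $a\in A$. For real
$\alpha<\beta$ put
\[
e=\chi_{(-\infty,\alpha)}(a),\qquad f=\chi_{(\beta,\infty)}(a),\qquad
X=A\cap fA\dd e .
\]

\smallskip\noindent\textsc{Step 1: $X$ contains no orthonormal sequence.}
Suppose that $(x_k)$ is one. Replacing $(a,\alpha,\beta,x_k)$ by
$(-a,-\beta,-\alpha,x_k^*)$ if necessary, we may assume $\beta>0$. Functional
calculus then gives a positive contraction $h\in A$ with $hf=f$ and $he=0$. Put
$b=\sum2^{-k}x_k^*x_k$ and $p=[b]\le e$. Apply Lemma \ref{alternate} with
$\epsilon=1/4$ to get $\phi$ and $q$. As $hp=0$, we have $\norm{hq}\le1/2$. But
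$\phi(\ol q)=1$ by \eqref{closure} and \eqref{key}, and $\phi(h)=1$. So
$\norm{h\ol q}=1$, contradicting (i).

\smallskip\noindent\textsc{Step 2: $A/S$ is commutative.}
Let $x\in X$ have polar decomposition $v|x|$. If $\her(x^*x)$ contained an
infinite orthogonal sequence $(d_k)$ of positive norm one elements, then
$(vd_k)$ would be an orthonormal sequence in $X$. By facts (a) and (b) it
follows that $x\in S$. Thus
\[
(a-\beta)_+\,A\,(\alpha-a)_+\subseteq S\qquad\text{for all }\alpha<\beta .
\]
So $\pi(a)$ has only one spectral value whenever $\pi$ is irreducible and
vanishes on $S$. As $a$ was arbitrary, $A/S$ is commutative, and so is
$A\dd(1-z_S)=(A/S)\dd$.

\smallskip\noindent\textsc{Step 3: $a\in Z(A)+S$.}
Let $a_i,e_i,f_i$ denote the components in $\BB(H_i)$. For all $\alpha<\beta$,
\[
\sum_i\min\{\rank e_i,\rank f_i\}<\infty,
\]
since otherwise $X$ would contain an orthonormal sequence of rank one partial
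isometries. Hence the essential spectrum of $a_i$ has at most one point, and
there is $\lambda_i\in\spec(a_i)$ with $a_i-\lambda_i$ compact. Moreover, for
each $\epsilon>0$ only finitely many of the sets $\spec(a_i)$ have diameter
above $\epsilon$. Otherwise, as these sets are uniformly bounded, a single pair
$\alpha<\beta$ would give $e_i\ne0\ne f_i$ for infinitely many $i$. Therefore
$s=(a_i-\lambda_i)_i$ lies in $S$. Both $(a-s)z_S$ and $(a-s)(1-z_S)$ are central
in $A\dd$, so $a-s\in Z(A)$.
\end{proof}

\subsection{Corona algebras}

In this subsection $A$ need not be separable. The study of regularity in
connection with corona algebras goes back to Pedersen \cite{PedSAW}. Note that
the next result places no countability condition on $p$.

\begin{theorem}\label{corona}
Suppose that whenever $c_1,c_2,\dots\in A_+$ have norm one and
$c_nc_{n+1}=c_{n+1}$ for all $n$, there is a nonzero $x\in A$ with $c_nx=x$ for
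all $n$. Let $p$ be dense and open. Then $A_p\cap D\ne0$ for every nonzero
hereditary subalgebra $D$, and $p$ is regular.
\end{theorem}
\begin{proof}
We construct nonzero hereditary subalgebras $D=D_0\supseteq D_1\supseteq\cdots$
with open projections $r_n$, positive contractions $u_n\in A_p$, and positive
norm one elements $c_n\in D_{n-1}$, such that
\[
c_nr_n=r_n,\qquad\norm{r_n(p-u_n)r_n}\le1/n\qquad(n\ge1).
\]
Given $D_{n-1}$, put $s=\norm{r_{n-1}pr_{n-1}}-1/n$. We first find $u_n$ and a
nonzero $y\in D_{n-1}$ with $y^*u_ny\ge sy^*y$. If $s\le0$, take $u_n=0$ and any
$y\neq0$. If $s>0$, approximate units provide positive contractions
$d\in D_{n-1}$ and $u_n\in A_p$ with $\norm{du_nd}>s$. Put $g=(du_nd-s)_+\ne0$
and $y=dg$. Then $y^*u_ny\ge sg^2\ge sy^*y$, and in particular $y\ne0$.

Scale $y$ to have norm one, and put
\[
c_n=\min(2yy^*,1),\qquad D_n=\her((2yy^*-1)_+).
\]
Then $c_nr_n=r_n$ and $r_n\le[y]\le r_{n-1}$. Consequently
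$sr_n\le r_nu_nr_n\le r_npr_n\le(s+1/n)r_n$, which completes the construction.

As $c_{n+1}\in D_n$, we have $c_nc_{n+1}=c_{n+1}$. Take $x\ne0$ with $c_nx=x$ for
all $n$. Then $r_nx=x$ for all $n\ge0$, and
\[
\norm{(p-u_n)x}^2\le\norm{x^*(p-u_n)x}\le\norm x^2/n .
\]
So $px\in A$, and Lemma \ref{mult} gives $px=\ol px=x$. Thus
$0\ne xx^*\in A_p\cap D$.

For regularity, let $a\in A$ and $0<\lambda<\norm a$, and take
$D=\her((|a|-\lambda)_+)$. A unit vector $\eta$ in the range of $x$ lies in $pH$
and has $\norm{a\eta}\ge\lambda$. Hence $\norm{ap}=\norm a$.
\end{proof}

\begin{corollary}
If $B$ is $\sigma$-unital and not unital, then every dense open projection for
$M(B)/B$ is regular.
\end{corollary}
\begin{proof}
Farah and Hart \cite{FH} proved that $M(B)/B$ is countably degree-$1$ saturated.
This implies that a countable system of conditions $\norm{P_n(x)}=t_n$, where
the $P_n$ are $*$-polynomials of degree one with coefficients in the algebra,
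has a solution in the unit ball if each finite subsystem has one. Apply this to
$\norm x=1$ and $\norm{c_nx-x}=0$, $n\ge1$. The conditions with $n\le N$ are
satisfied by $x=c_{N+1}$.
\end{proof}

\begin{remark}
The Calkin algebra $\mathcal Q$ is simple and not elementary, so Theorems
\ref{main} and \ref{simplethm} fail without separability. It also separates
questions (I) and (II), which no separable simple algebra does.

To see this, let $Y=\beta\NN\setminus\NN$ and let $E:\mathcal Q\to C(Y)$ be the
expectation onto the diagonal. Put $\phi_y=E(\cdot)(y)$ for $y\in Y$. Since $Y$
is not extremally disconnected, there are disjoint open sets $U_+,U_-$ whose
closures share a point $y_0$. Let $p_\pm\in\mathcal Q\dd$ be the open
projections determined by $C_0(U_\pm)$. Let $f_\pm\in\Mat_2$ be the projections
onto $(1,\pm1)$, with vector states $\omega_\pm$, and let $f$ be the projection
onto $(1,0)$, with vector state $\omega$. For
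$\Mat_2\otimes\mathcal Q\cong\mathcal Q$, consider
\[
p=f_+\otimes p_++f_-\otimes p_-,\qquad h=f\otimes1 .
\]
Then $p$ is open and $php=p/2$. The state $\omega_\pm\otimes\phi_y$ vanishes on
the open projection $1-\ol p$ for $y\in U_\pm$, hence also for $y=y_0$. So does
$\omega\otimes\phi_{y_0}$, because $\omega\le\omega_++\omega_-$. Thus
$\norm{h\ol p}=1>\norm{hp}$, and $p$ is not regular.
\end{remark}

\subsection{Local multipliers}

The local multiplier algebra $\Mloc(A)$ is the $C^*$-direct limit of the
algebras $M(I)$ over the essential ideals $I$ of $A$ \cite{AM}. It lies between
$A$ and the injective envelope of $A$ \cite{FP}, so it equals that envelope
exactly when it is injective. This is the case when $A$ is commutative
\cite{FP}, and more generally when all irreducible representations are
finite-dimensional \cite{Gogic}. It fails for $C([0,1],\KK)$ \cite{AM08,AFM}. In
the following theorem, (i)$\Rightarrow$(ii) is a routine consequence of Theorem
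\ref{main} and the commutative case; the point is the converse.

\begin{theorem}\label{mloc}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item Every dense open projection is regular; that is, $A$ has property
\textup{(E)}.
\item $\Mloc(A)$ is injective.
\item $\Mloc(A)$ is an $AW^*$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\bigoplus J_i$ be an essential ideal in which each
$J_i$ is elementary or of the form $C_0(\Omega,\Mat_n)$. The ideals
$\bigoplus J_i'$, with $J_i'$ essential in $J_i$, are cofinal among the
essential ideals of $A$, and $M(\bigoplus J_i')=\prod M(J_i')$. Approximating
coordinatewise, we get $\Mloc(A)=\prod\Mloc(J_i)$. Each factor has the form
$\BB(H_i)$ or $\Mat_n(\Mloc(C_0(\Omega)))$ and is injective. So the product is
injective.

(ii)$\Rightarrow$(iii). Injective $C^*$-algebras are monotone complete, and
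hence are $AW^*$-algebras.

(iii)$\Rightarrow$(i). Suppose that some ideal $J\ne0$ contains no nonzero
elementary or subhomogeneous ideal, and take $c_n\in J$ from Lemma \ref{spread}.
By facts (a) and (b), each $\her((2c_n-1)_+)$ contains orthogonal positive norm
one elements $d_{n1},d_{n2},\dots$. Choose states $\psi_{nk}$ of $A$ with
$\psi_{nk}(d_{nk})=1$. Passing to a subsequence for each $n$, we may assume that
$\psi_{nk}$ converges in $Q(A)$ as $k\to\infty$.

All the $d_{nk}$ are mutually orthogonal. By (iii), the right annihilator in
$\Mloc(A)$ of the set $\{d_{nk}\mid n\ge0,\ k\text{ odd}\}$ is generated by a
projection $e$. Thus $d_{nk}ed_{nk}$ is $0$ for odd $k$ and $d_{nk}^2$ for even
$k$. Choose an essential ideal $I$ and $m\in M(I)$ with $\norm{m-e}\le1/3$.
Since $I\cap J\ne0$, some $c_n$ lies in $I$. Put $h=\min(2c_n,1)\in I$ and
$a=hmh\in A$. As $hd_{nk}=d_{nk}$,
\[
\psi_{nk}(a)=\psi_{nk}(d_{nk}ad_{nk})=\psi_{nk}(d_{nk}md_{nk}).
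\]
This number is within $1/3$ of $0$ for odd $k$ and within $1/3$ of $1$ for even
$k$. That contradicts the convergence of $\psi_{nk}$.
\end{proof}

\end{document}
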